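# Which processes can be compensated to 𝔼-martingales? A pathwise duality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Kunze and Kupper proved that, for a given $\Psi$ with $\int_0^T\|\Psi(t)\|_\infty dt<\infty$, the process $V-\int_0^\cdot\Psi\,dt$ is an $\mathbb E$-martingale exactly when the shifted process satisfies Duhamel's formula. We drop the assumptions that the compensator is given, absolutely continuous, or bounded. For every evolutionary semigroup, we characterize the bounded processes that have a compensator of finite variation, and we compute the optimal pathwise bound on its variation. The optimum is attained by a Borel process. For Markov processes on compact, locally path-connected spaces, $f(\omega(t))$ has a compensator only when $f$ lies in the domain of the full generator.

## 1. Setting and previous results

Let $X$ be Polish, $\Omega=C(\mathbb R;X)$, and $\mathcal F_t=\sigma(\omega(r):r\le t)$. Put $\Theta_tF(\omega)=F(\omega(t+\cdot))$. Fix $T>0$ and an evolutionary semigroup $\mathbb S(t)=\mathbb E\Theta_t$ in the sense of [DKK], and set $\mathbb E_s=\Theta_s\mathbb E\Theta_{-s}$.

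Let $\Lambda$ be the Polish space of pairs $(t,\omega(\cdot\wedge t))$ with $0\le t\le T$. We write such a pair as $(t,\omega)$. Write $(s,\omega)\preceq(t,\eta)$ if $s\le t$ and $\eta=\omega$ on $(-\infty,s]$. This relation is closed.

A *process* is a Borel function $\Lambda\to\mathbb R$. These are the measurable adapted processes of [DKK]. Every process is predictable, since $t\mapsto(t,\omega)\in\Lambda$ is continuous and adapted.

For $z=(s,\omega)\in\Lambda$, let $P_z$ be the probability measure with expectation $E_zF=\mathbb E_sF(\omega)$. By [DKK, Lemma 4.1] and joint continuity of the shift:

* **(P1)** The kernel $z\mapsto P_z$ is Borel, and $P_z$ is carried by the paths that agree with $\omega$ up to time $s$.
* **(P2)** For $r\ge s$, $E_z[F\mid\mathcal F_r]=\mathbb E_rF$ holds $P_z$-a.s.

A process $M$ is an *$\mathbb E$-martingale* if, for all $s\le t$, the integral $\mathbb E_sM(t)$ exists and equals $M(s)$ at **every** path.

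Throughout, $V$ is a bounded process, $U(t)=\Theta_{-t}V(t)$, and
$$
D_{s,t}=\mathbb E_sV(t)-V(s)=\Theta_s\big(\mathbb S(t-s)U(t)-U(s)\big).
$$
Note that
$$
D_{s,t}=D_{s,r}+\mathbb E_sD_{r,t}\qquad(s\le r\le t).\tag{1}
$$

The main theorem of [DKK], Theorem 4.10, assumes that a process $\Psi$ with $\int_0^T\|\Psi(t)\|_\infty dt<\infty$ is given. It states that $V-\int_0^\cdot\Psi\,dt$ is an $\mathbb E$-martingale if and only if
$$
U(s)=\mathbb S(T-s)U(T)-\int_s^T\mathbb S(r-s)\Theta_{-r}\Psi(r)\,dr,\qquad 0\le s\le T.\tag{2}
$$
Existence of $\Psi$ is characterized there only for $C_b$-semigroups and continuous $\Psi$ [DKK, Theorem 6.3].

The strongest related results that I know of are the following.

* Under one measure, Rao [R] characterizes the processes with a compensator of integrable variation. They are the quasimartingales.
* For right processes, Çinlar, Jacod, Protter and Sharpe [CJPS] identify semimartingale functions as local differences of $1$-excessive functions. Beznea and Cîmpean [BC] identify quasimartingale functions as differences of finite excessive functions, using a variation defined by the semigroup.
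* Neufeld and Nutz [NN] construct compensators that depend measurably on the law.
* For families satisfying (P1), (P2) and a right-continuous form of (P2), Barrasso and Russo [BR] represent brackets by two-parameter fields that are additive almost surely under each $P_z$.
* Possamaï, Rodrigues and Saplaouras [PRS] aggregate BSDE value processes when the characteristics are absolutely continuous with respect to a given increasing process.

These results do not decide whether a *single* process compensates $V$ from every time and every history, as the notion of $\mathbb E$-martingale requires. Section 8 shows that the quasimartingale condition is insufficient for this, even for Lipschitz functions of Brownian motion.

## 2. New results

Write $|A|_t$ for the variation of $A$ up to time $t$.

**Definition.** A *compensator* of $V$ is a process $A$ such that:

* $A(0)=0$, and every path of $A$ is right-continuous and of finite variation;
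* $E_z|A|_T<\infty$ for all $z$;
* $V-A$ is an $\mathbb E$-martingale.

A *clock* is a process $C$ with $C(0)=0$ whose paths are all right-continuous and nondecreasing.

The quasimartingale condition reads as follows.

**(Q)** For every $z=(s,\omega)$ with $s<T$,
$$
\lim_{t\downarrow s}D_{s,t}(\omega)=0,\qquad \sup_{s=t_0<\dots<t_n=T}\ \sum_iE_z|D_{t_i,t_{i+1}}|<\infty .
$$

Under (Q), the sums $\sum_iD_{t_i,t_{i+1}}$ over partitions of $[s,t]$ converge weakly in $L^1(P_z)$ to the classical compensator $K^z_t$ (Lemma 6).

Let $G:\Omega\to\mathbb R$ be $\mathcal F_T$-measurable. Define
$$
W_G(z)=\sup_{(T,\eta)\succeq z}\big(-G(\eta)\big),
$$
$$
\mathcal TW(z)=\sup_{(r,\eta)\succeq z}\ \operatorname*{ess\,sup}_{P_{r,\eta}}\ \sup_{r\le t\le T}\big(|K^{r,\eta}|_t+W(t,\cdot)\big),
$$
$$
\rho_G(V)=\sup_{n\ge0}\ \sup_{z\in\Lambda}\mathcal T^nW_G(z).
$$
Measurability is checked in Section 5.

One can read $\rho_G$ as the value of a game. In each round the player first extends the path arbitrarily. The player then follows a non-exceptional trajectory of the dynamics and collects the variation of the classical compensator. At the end the player pays $G$.

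**Theorem 1.** *Let $\mathbb S$ be any evolutionary semigroup and let $c\in\mathbb R$. The following are equivalent.*

1. *$V$ has a compensator $A$ with $|A|_T\le G+c$ on all of $\Omega$.*
2. *There are a process $\Psi$ with $|\Psi|\le1$ and a clock $C$, with $C(T)\le G+c$ and $E_zC(T)<\infty$ for all $z$, such that*
$$
U(s)=\mathbb S(T-s)U(T)-\mathbb E\Theta_{-s}\int_{(s,T]}\Psi\,dC,\qquad0\le s\le T.\tag{3}
$$
3. *(Q) holds and $\rho_G(V)\le c$.*

*For a given pair $(\Psi,C)$ with these bounds, (3) holds if and only if $V-\int_0^\cdot\Psi\,dC$ is an $\mathbb E$-martingale.*

Thus, under (Q),
$$
\boxed{\ \inf_{A\text{ compensator}}\ \sup_{\omega\in\Omega}\big(|A|_T-G\big)(\omega)=\rho_G(V),\ }
$$
and the infimum is attained when finite. In particular, $V$ has a compensator if and only if (Q) holds and $\rho_G(V)<\infty$ for some $G$.

For the absolutely continuous sources of [DKK], (3) is (2). So the last sentence of Theorem 1 contains their main theorem. The principal new assertion is that condition 3 produces the source $\Psi\,dC$. No Feller property, strong Markov property or zero–one law is assumed.

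For continuous data, the value can be expressed through the semigroup alone. Recall that $\mathbb S$ is a *$C_b$-semigroup* if $(t,\omega)\mapsto\mathbb S(t)F(\omega)$ is continuous for every bounded continuous $\mathcal F_0$-measurable $F$. Put
$$
\widehat{\mathcal T}W(z)=\sup_{(r,\eta)\succeq z}\ \sup_{r\le t\le T}\big(|D_{r,t}|+\mathbb E_rW(t)\big)(\eta).
$$

**Theorem 2.** *Let $\mathbb S$ be a $C_b$-semigroup, let every path of $V$ be continuous, and let $G$ be bounded. Then*
$$
\inf_{A\text{ compensator}}\ \sup_\Omega\big(|A|_T-G\big)=\sup_n\sup_\Lambda\widehat{\mathcal T}^nW_G .
$$
*If this value is finite, it is attained by a compensator with continuous paths.*

Here (Q) is not assumed, and $V$ need only be Borel in $\omega$.

**Corollary 3 (Doob–Meyer decomposition).** *Suppose that $D_{s,t}\le0$, and that $D_{s,t}\to0$ pointwise as $t\downarrow s$. Then $V+C$ is a bounded $\mathbb E$-martingale for some clock $C$ if and only if $\rho_0(V)<\infty$.*

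The next result identifies the processes covered by [DKK, Theorem 4.10]. It is a by-product of the method, in the spirit of the relative density theorem of [AF].

**Proposition 4.** *Let $m$ be a finite measure on $(0,T]$. Then $V$ has a compensator $\int_0^\cdot\Psi\,dm$ with $|\Psi|\le1$ if and only if*
$$
\|\mathbb S(t-s)U(t)-U(s)\|_\infty\le m(s,t]\qquad(s\le t).
$$
*If $m=g\,dt$ with $g$ finite and Borel, the Lebesgue density of the compensator can be taken to be $\limsup_n nD_{t,t+1/n}$ for $t<T$, truncated to $[-g(t),g(t)]$.*

Call $\mathbb S$ *Markovian* if there is a measurable transition semigroup $S$ on $X$ with
$$
E_{s,\omega}f(\eta(t))=S(t-s)f(\omega(s)).
$$
Its full generator $L$ is defined on bounded Borel functions by: $g\in Lf$ if $S(t)f-f=\int_0^tS(r)g\,dr$ for all $t$.

**Theorem 5.** *Let $\mathbb S$ be Markovian, and let $u$ and $f$ be bounded and Borel.*

*(a) Let $X$ be path-connected and $V(t,\omega)=u(t,\omega(t))$. Suppose $S(h)u(t+h)\to u(t)$ pointwise as $h\downarrow0$. Then*
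$$
\inf_A\sup_\Omega|A|_T=\sup_{0=t_0<\dots<t_n=T}\sum_i\|S(t_{i+1}-t_i)u(t_{i+1})-u(t_i)\|_\infty .
$$
*If this value is finite, it is attained with a deterministic clock.*

*(b) If $X$ is path-connected, then $f(\omega(t))$ has a compensator of uniformly bounded variation if and only if $f\in\operatorname{dom}L$.*

*(c) If $X$ is compact and locally path-connected, then $f(\omega(t))$ has a compensator if and only if $f\in\operatorname{dom}L$.*

Unlike the martingale characterization of the generator in [DKK, Corollary 4.11], parts (b) and (c) do not prescribe the form of the compensator.

## 3. The compensators under the individual measures

Let $\mathbb D=\{kT2^{-n}:n\ge0,\ 0\le k\le 2^n\}$ be the set of dyadic times. Under $P_z$, where $z=(s,\omega)$, we work on $[s,T]$ with the usual augmentation $(\mathcal G_t)$. Here $\mathcal G_T$ is the completion of $\mathcal F_T$.

Up to evanescent sets, the predictable $\sigma$-field is the $\sigma$-field $\mathcal P$ generated by the *rectangles* $F\times(r,t]$ with $F\in\mathcal F_r$. We use these standard facts [R; DM1, Chapters VI–VII].

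* **(F1)** A bounded càdlàg quasimartingale is the sum of a martingale and a right-continuous predictable process of integrable variation that starts at $0$.
* **(F2)** Such a predictable process $K$ is determined by the restriction of $P_z\otimes dK$ to $\mathcal P$. It is nondecreasing if this restriction is nonnegative. For every bounded càdlàg martingale $Z$,
$$
E_z[Z_T(K_t-K_r)]=E_z\int_{(r,t]}Z_{u-}\,dK_u .
$$

Applying (F2) to $\gamma\pm K$ gives a third fact.

* **(F3)** Let $\gamma$ be right-continuous, predictable, nondecreasing and integrable. If $|E_z1_F(K_t-K_r)|\le E_z1_F(\gamma_t-\gamma_r)$ for all rectangles, then $d|K|\le d\gamma$ a.s.

**Lemma 6.** *Assume (Q). For each $z=(s,\omega)$ there is a $P_z$-a.s. unique right-continuous predictable process $K^z$ of integrable variation with $K^z_s=0$ and*
$$
E_z[K^z_t-K^z_r\mid\mathcal F_r]=D_{r,t}\qquad(s\le r\le t).\tag{4}
$$
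*Along any sequence of partitions of $[r,t]$ with mesh tending to $0$,*
$$
\sum_iD_{t_i,t_{i+1}}\longrightarrow K^z_t-K^z_r\quad\text{weakly in }L^1(P_z).\tag{5}
$$

*Proof.* By (Q), the expectations of elementary integrals against $V$, with integrands bounded by $1$, are uniformly bounded. Doob's upcrossing argument therefore gives one-sided limits of $V$ along $\mathbb D$, almost surely. Put $Y_t=\lim_{q\in\mathbb D,\,q>t,\,q\to t}V(q)$ and $Y_T=V(T)$. Then $Y$ is bounded, càdlàg and $(\mathcal G_t)$-adapted. The first part of (Q) gives
$$
E_z[Y_t\mid\mathcal F_t]=V(t).\tag{6}
$$

Given a partition of $[s,T]$, let dyadic times $q_i>t_i$ decrease to $t_i$, keeping the last one equal to $T$. Then
$$
\sum_iE_z\big|E_z[Y_{t_{i+1}}-Y_{t_i}\mid\mathcal G_{t_i}]\big|\le\liminf\sum_iE_z|D_{q_i,q_{i+1}}| .
$$
So $Y$ is a quasimartingale. Let $K^z$ be its predictable part from (F1). Then (6) gives (4). Uniqueness follows from (F2).

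For (5), let $\xi$ be bounded and $\mathcal F_T$-measurable. Put $Z^0_u=E_z[\xi\mid\mathcal F_u]$, and let $Z_u$ be the càdlàg version of $E_z[\xi\mid\mathcal G_u]$. The quantity $E_z(Z_u-Z_u^0)^2$ is the right jump of the monotone function $u\mapsto E_z(Z^0_u)^2$. Hence $Z_u=Z_u^0$ a.s. for all but countably many $u$.

Choose a countable set containing all the partition points and a dense set of such times $u$. Along this set, $Z^0$ has left limits almost surely, and they equal $Z_{u-}$. By (4), dominated convergence and (F2),
$$
E_z\Big[\xi\sum_iD_{t_i,t_{i+1}}\Big]
=E_z\sum_iZ^0_{t_i}(K^z_{t_{i+1}}-K^z_{t_i})
\to E_z\int_{(r,t]}Z_{u-}\,dK^z_u=E_z[\xi(K^z_t-K^z_r)].\qquad∎
$$

**Lemma 7.** *Assume (Q). There is a function $k_{r,t}(\eta)\in[0,\infty]$, Borel in $(r,t,\eta)$, such that for every $z=(s,\omega)$ and every $r\ge s$,*
$$
k_{r,t}=|K^z|_t-|K^z|_r\quad\text{for all }t\in[r,T],\qquad P_z\text{-a.s.}\tag{7}
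$$

*Proof.* Fix $t\in\mathbb D$. Let $\Sigma^n_{r,t}$ be the sum in (5) for the partition of $[r,t]$ by the dyadic points of order $n$.

By (5), the map $z\mapsto E_z[1_FK^z_t]$ is Borel on $\{s\le t\}$ for every $F\in\mathcal F_T$. Take densities of these measures with respect to $P_z$ along refining finite partitions that generate $\mathcal F_T$. Martingale convergence yields a jointly Borel function $\kappa_t(z,\eta)$ that equals $K^z_t(\eta)$ for $P_z$-a.e. $\eta$. Put $\kappa_{r,t}(\eta)=\kappa_t((r,\eta),\eta)$. By (P1), $\kappa_{r,t}=K^{r,\eta}_t$ holds $P_{r,\eta}$-a.s.

Now fix $z$ and $r\in[s,t]$. By (1), the functions $\mathbb E_r\sum_i|D_{t_i,t_{i+1}}|$ increase with $n$. Their limit $v$ is $P_z$-integrable by (Q). We have $\mathbb E_r|\Sigma^n_{r,t}|\le v$, and so $\mathbb E_r|\kappa_{r,t}|\le v$ by weak convergence.

For bounded $\xi$, apply (5) under $P_z$ and under each $P_{r,\eta}$. Dominated convergence gives
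$$
E_z[\xi(K^z_t-K^z_r)]=\lim_nE_z\mathbb E_r[\xi\Sigma^n_{r,t}]=E_z\mathbb E_r[\xi\kappa_{r,t}]=E_z[\xi\kappa_{r,t}].
$$
Thus $\kappa_{r,t}=K^z_t-K^z_r$ holds $P_z$-a.s.

For arbitrary $t\ge r$, let $k_{r,t}$ be the infimum, over dyadic $q\ge t$, of the variation of $\kappa_{r,\cdot}$ on $\mathbb D\cap[r,q]$. This function is Borel. Right-continuity of $K^z$ and $|K^z|$ gives (7). ∎

## 4. Aggregation along a clock

The next lemma reduces the problem to finding one clock that dominates all the $K^z$. It differentiates measures on the predictable $\sigma$-field, an idea used by Airault and Föllmer [AF].

**Lemma 8.** *Assume (Q). Let $C$ be a clock such that, for every $z=(s,\omega)$, we have $d|K^z|\le dC$ on $(s,T]$, $P_z$-a.s. Then there is a process $\Psi$ with $|\Psi|\le1$ such that $A=\int_0^\cdot\Psi\,dC$ satisfies $A-A(s)=K^z$ on $[s,T]$, $P_z$-a.s., for every $z$. In particular, $A$ is a compensator.*

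*Proof.* The clock $\tilde C(t)=\int_{(0,t]}e^{-C}dC$ is bounded by $1$. On each dyadic interval $(a,a']$ of order $n$, put
$$
\psi_n(t)=\frac{D_{a,a'}}{\mathbb E_a[\tilde C(a')-\tilde C(a)]}.
$$
Set $\psi_n=0$ at $t=0$ and wherever the denominator vanishes. Let $\Psi$ be $e^{-C}\limsup_n\psi_n$, truncated to $[-1,1]$. This process does not depend on $z$.

Fix $z$ and a dyadic $q>s$. On $\Omega\times(q,T]$ with the $\sigma$-field $\mathcal P$, consider
$$
\mu=P_z\otimes d\tilde C,\qquad\nu=P_z\otimes dK^z .
$$
By hypothesis, $\nu=h\mu$ for some $h\in L^1(\mu)$ with $|h|\le e^C$.

For large $n$, let $\mathcal P_n$ be generated by the sets $F\times(a,a']$, where $(a,a']\subset(q,T]$ is dyadic of order $n$ and $F\in\mathcal F_a$. By (4) and (P2),
$$
\nu(F\times(a,a'])=E_z[1_FD_{a,a'}],\qquad
\mu(F\times(a,a'])=E_z\big[1_F\,\mathbb E_a[\tilde C(a')-\tilde C(a)]\big].
$$
Hence $\psi_n$ is the density of $\nu$ with respect to $\mu$ on $\mathcal P_n$.

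The $\mathcal P_n$ increase. They generate $\mathcal P$, as one sees by approximating both endpoints of a rectangle from the right. Martingale convergence gives $\psi_n\to h$ $\mu$-a.e. Therefore $P_z\otimes\Psi\,dC$ is a finite signed measure that equals $\nu$ on $\mathcal P$. By (F2), $dA=dK^z$ on $(q,T]$ a.s. Now let $q\downarrow s$.

Finally, $E_z|A|_T=|A|_s(\omega)+E_z|K^z|_T<\infty$. By (4), $E_z[A(t)-A(s)]=D_{s,t}(\omega)$, which is the martingale identity at $z$. ∎

## 5. Borel fixed points

A function $W$ is *upper semianalytic* if every set $\{W>a\}$ is analytic. Such functions are universally measurable. By [BS, §7.7], the class is preserved by:

* sums, countable suprema, and composition with Borel maps of the argument;
* suprema over sections of a Borel set;
* integration against a Borel probability kernel, for functions bounded below.

In particular, $W_G$ is upper semianalytic and $W_G>-\infty$. Let $\mathcal U$ be the class of upper semianalytic functions $W:\Lambda\to(-\infty,\infty]$ with $W\ge W_G$.

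Let $\mathcal R$ be either $\mathcal T$, assuming (Q), or $\widehat{\mathcal T}$, assuming that $G$ is bounded. Then $\mathcal R$ has three properties.

* **(R1)** $\mathcal RW(z)\ge W(z')$ whenever $z'\succeq z$.
* **(R2)** If $W_j\uparrow W$ in $\mathcal U$, then $\mathcal RW_j\uparrow\mathcal RW$.
* **(R3)** Let $Y$ be Polish and let $W(y,z)\ge W_G(z)$ be jointly upper semianalytic. Then so is $(y,z)\mapsto\mathcal R[W(y,\cdot)](z)$.

For (R1), take $(r,\eta)=z'$ and $t=r$. Property (R2) holds because suprema, essential suprema and integrals commute with increasing limits.

For $\widehat{\mathcal T}$, property (R3) follows from the list above. For $\mathcal T$, first replace $|K^{r,\eta}|_t$ by the Borel function $k_{r,t}$. Then note that $\operatorname{ess\,sup}_{P}H>a$ if and only if $P(H>a)>0$. So essential suprema also preserve the class.

Iterating an operator to obtain its least fixed majorant is the method of gambling theory [DS]. Passing from analytic to Borel majorants by separation is an idea from the theory of analytic gambling houses [DM2]. We use the following form of separation.

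**First reflection theorem** [K, Theorem 35.10, applied to complements]. *Let $Z$ be Polish and let $\Phi$ be a family of subsets of $Z$. Suppose that $\{y:H_y\in\Phi\}$ is coanalytic for every Polish $Y$ and every analytic $H\subset Y\times Z$. Then every analytic member of $\Phi$ is contained in a Borel member of $\Phi$.*

**Lemma 9.** *If $\mathcal R^nW_G\le c$ for all $n\ge0$, then there is a process $B$ with $W_G\le B\le c$ and $\mathcal RB=B$.*

*Proof.* Call $W\in\mathcal U$ *admissible* if $\mathcal R^nW\le c$ for all $n\ge0$. We first show that every admissible $W$ has an admissible Borel majorant.

Give $\mathbb Q$ the discrete topology. For $H\subset\Lambda\times\mathbb Q$, put
$$
W^H(z)=W_G(z)\vee\sup\{a:(z,a)\in H\}.
$$
Let $\Phi$ consist of the analytic sets $H$ for which $W^H$ is admissible.

If $H\subset Y\times\Lambda\times\mathbb Q$ is analytic, then (R3) shows that
$$
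\{y:H_y\notin\Phi\}=\{y:\ \mathcal R^nW^{H_y}(z)>c\text{ for some }n,z\}
$$
is analytic. So the reflection theorem applies.

The analytic set $\{(z,a):a<W(z)\}$ belongs to $\Phi$. It is therefore contained in a Borel set $H'\in\Phi$. The function $\sup\{a:(z,a)\in H'\}$ is Borel and dominates $W\ge W_G$. Hence it equals $W^{H'}$ and is the required majorant.

If $W$ is admissible, then so is $\mathcal RW$. We can therefore choose admissible Borel functions $B_0\ge W_G$ and $B_{j+1}\ge\mathcal RB_j\ge B_j$. Their supremum $B$ is Borel and satisfies $W_G\le B\le c$. By (R2), $\mathcal RB=\sup_j\mathcal RB_j=B$. ∎

**The clock associated with $B$.** By (R1), every path of $b=-B$ is nondecreasing. Its right-continuous version need not be adapted, so we remove its right jumps instead.

Put $b(T+)=b(T)$. Let $\beta$ be the Stieltjes measure of $t\mapsto b(t+)$ on $(0,T]$. It is a Borel kernel in $\omega$. Define $dC=\theta\,d\beta$, where $\theta=1$ off the atoms of $\beta$, and
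$$
\theta(t)=\frac{b(t)-b(t-)}{b(t+)-b(t-)}
$$
at the atoms. Then $C$ is Borel, right-continuous and nondecreasing. The formula
$$
C(t)=b(t)-b(0)-\sum_{0\le r<t}\big(b(r+)-b(r)\big)
$$
shows that $C(t)$ depends only on the path up to time $t$. Hence $C$ is a clock. So is its continuous part $C^c$, obtained by setting $\theta=0$ at the atoms.

Since $B(0)\le c$ and $B(T)\ge-G$, we have
$$
C^c(T)\le C(T)\le B(0)-B(T)\le G+c\quad\text{on }\Omega.\tag{8}
$$

## 6. Proofs of the general results

### Proof of Theorem 1

Let $(\Psi,C)$ satisfy the bounds in condition 2, and put $A=\int_0^\cdot\Psi\,dC$. Applying $\Theta_s$ shows that (3) is equivalent to
$$
V(s)-A(s)=\mathbb E_s[V(T)-A(T)]\qquad(0\le s\le T).
$$
By the tower property, this is equivalent to the martingale property. This proves the last assertion of the theorem and the implication **2 ⇒ 1**.

**1 ⇒ 3.** We have $D_{r,t}=\mathbb E_r[A(t)-A(r)]$. Right-continuity of $A$ and integrability of $|A|_T$ give (Q). Uniqueness in Lemma 6 gives
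$$
K^z=A-A(s)\quad\text{on }[s,T],\qquad P_z\text{-a.s.}\tag{9}
$$

Put $B(t)=c-|A|_t$. This process is nonincreasing for $\preceq$, and $B(T)\ge-G$. Hence $W_G\le B\le c$. By (9),
$$
|K^{r,\eta}|_t+B(t)=B(r,\eta)\quad\text{for all }t\ge r,\qquad P_{r,\eta}\text{-a.s.}
$$
So $\mathcal TB=B$. Monotonicity gives $\mathcal T^nW_G\le B\le c$.

**3 ⇒ 2.** Take $B$ from Lemma 9 with $\mathcal R=\mathcal T$. Let $b$, $\beta$ and $C$ be as above. For $r\in[0,T]$, the set
$$
N_r=\{\eta:\ k_{r,t}(\eta)>b(t,\eta)-b(r,\eta)\text{ for some }t\ge r\}
$$
is analytic. Since $\mathcal TB=B$, it is $P_{r,\eta}$-null for every $\eta$.

Fix $z=(s,\omega)$. For $r\ge s$, (P2) shows that every Borel subset of $N_r$ is $P_z$-null. Hence $P_z(N_r)=0$. By (7), $P_z$-a.s.,
$$
|K^z|_t-|K^z|_r\le b(t)-b(r)\quad\text{for all dyadic }r>s\text{ and all }t\ge r.
$$

Letting $r$ decrease to an arbitrary time gives $d|K^z|\le\beta$ on $(s,T]$. Letting $r$ increase to $t$ gives $|\Delta K^z_t|\le b(t)-b(t-)$. Together these say that $d|K^z|\le dC$.

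Lemma 8 now gives a compensator $\int_0^\cdot\Psi\,dC$. By (8), the pair $\big(\operatorname{sgn}\Psi,\int_0^\cdot|\Psi|\,dC\big)$ satisfies condition 2. ∎

### Proof of Theorem 2

Let $A$ be a compensator with $|A|_T\le G+c$, and put $B=c-|A|$. As before, $W_G\le B\le c$. Since $|D_{r,t}|\le\mathbb E_r[|A|_t-|A|_r]$, we have $\widehat{\mathcal T}B\le B$. Thus $\widehat{\mathcal T}^nW_G\le c$ for all $n$.

Conversely, suppose that $\widehat{\mathcal T}^nW_G\le c$ for all $n$. Take $B$ from Lemma 9 with $\mathcal R=\widehat{\mathcal T}$. The process $b=-B$ is bounded, and
$$
|D_{r,t}|\le\mathbb E_r[b(t)-b(r)].\tag{10}
$$
Path continuity of $V$ gives the first part of (Q). Summing (10) gives the second.

Fix $z$. For bounded continuous $\mathcal F_T$-measurable $F$, the martingale
$$
\mathbb E_tF=\Theta_t\mathbb S(T-t)\Theta_{-T}F
$$
has continuous paths, because $\mathbb S$ is a $C_b$-semigroup. It is therefore also a $(\mathcal G_t)$-martingale. Such $F$ are dense in $L^1(\mathcal F_T,P_z)$. By Doob's maximal inequality, every càdlàg $(\mathcal G_t)$-martingale is continuous.

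This has two consequences. First, $K^z$ is continuous, since $V-K^z$ is such a martingale. Second, $t\mapsto\beta(s,t]$ is predictable. Indeed, its difference from its dual predictable projection is a continuous martingale of finite variation, and so vanishes.

For $F\in\mathcal F_r$ and $s\le r<r'<t$, (4) and (10) give
$$
|E_z1_F(K^z_t-K^z_{r'})|\le E_z1_F(b(t)-b(r'))\le E_z1_F\,\beta(r,t].
$$
Let $r'\downarrow r$ and apply (F3). We obtain $d|K^z|\le\beta$. Since $K^z$ is continuous, $d|K^z|\le dC^c$. Lemma 8 and (8) give a continuous compensator with $|A|_T\le G+c$. ∎

### Proof of Corollary 3

The sums in (Q) telescope, so (Q) holds. If $V+C$ is a bounded $\mathbb E$-martingale, then $-C$ is a compensator of uniformly bounded variation. Theorem 1 gives $\rho_0(V)<\infty$.

Conversely, suppose $\rho_0(V)<\infty$. Theorem 1 gives a compensator $\int_0^\cdot\Psi\,dC'$ with a bounded clock $C'$. Each $K^z$ is nonincreasing by (4) and (F2). By (9), $\Psi^+dC'=0$ on $(s,T]$, $P_z$-a.s. So $C=\int_0^\cdot\Psi^-dC'$ works. ∎

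### Proof of Proposition 4

Necessity follows from $D_{s,t}=\mathbb E_s\int_{(s,t]}\Psi\,dm$.

Conversely, the norm bound implies (Q), and (F3) gives $d|K^z|\le dm$. Apply Lemma 8 with $C(t)=m(0,t]$.

Now let $m=g\,dt$, and fix $z$. By Lebesgue's differentiation theorem and Fubini's theorem, for a.e. $t>s$,
$$
n\int_t^{t+1/n}g\Psi\,dr\longrightarrow g(t)\Psi(t)\qquad P_z\text{-a.s.}
$$
At Lebesgue points of $g$, this convergence is bounded. Conditioning on $\mathcal F_t$ gives $nD_{t,t+1/n}\to g(t)\Psi(t)$ a.s.

Thus, for every $z$, the stated density equals $g\Psi$ on $(s,T]$ up to a $dt\otimes P_z$-null set. It therefore also defines a compensator. ∎

## 7. Proof of Theorem 5

**(a)** Put $\delta(s,t)=\|S(t-s)u(t)-u(s)\|_\infty=\|D_{s,t}\|_\infty$. By (1) and the pointwise continuity assumption,
$$
\delta(s,t)\le\delta(s,r)+\delta(r,t),\qquad\delta(s,t)\le\liminf_{r\downarrow s}\delta(r,t).\tag{11}
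$$
Let $v(s,t)$ be the supremum of $\sum_i\delta(t_i,t_{i+1})$ over partitions of $[s,t]$.

Suppose $A$ is a compensator with $|A|_T\le c$. Take times
$$
0=t_0<s_1<t_1<\dots<s_n<t_n=T
$$
and points $x_1,\dots,x_n\in X$. We build a path inductively.

On $[t_{i-1},s_i]$, move continuously to $x_i$. For the resulting history $z_i$,
$$
E_{z_i}|A(t_i)-A(s_i)|\ge|S(t_i-s_i)u(t_i)-u(s_i)|(x_i).
$$
Choose a continuation on $[s_i,t_i]$ for which $|A(t_i)-A(s_i)|$ is at least the right-hand side. Later choices do not change this increment, because $A$ is adapted.

The points $x_i$ were arbitrary, so $\sum_i\delta(s_i,t_i)\le c$. Letting $s_i\downarrow t_{i-1}$ and using (11) gives $v(0,T)\le c$.

Conversely, suppose $v(0,T)<\infty$. The first inequality in (11) makes $v$ additive over adjacent intervals. The second gives $v(s,T)=\lim_{r\downarrow s}v(r,T)$. So $m(s,t]=v(s,t)$ defines a finite measure. Proposition 4 gives a compensator with $|A|_T\le v(0,T)$.

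**(b)** If $g\in Lf$, then $\int_0^tg(\omega(r))\,dr$ is a compensator of uniformly bounded variation.

For the converse, we first note that, on any $X$,
$$
\|S(h)f-f\|_\infty\le\lambda h\ \text{ for all }h\le T\quad\Longrightarrow\quad f\in\operatorname{dom}L.\tag{12}
$$
Indeed, Proposition 4 gives the compensator $\int_0^tg(\omega(r))\,dr$ with $g=\limsup_nn(S(1/n)f-f)$. The martingale identity at time $0$ reads $S(t)f-f=\int_0^tS(r)g\,dr$ for $t\le T$. The semigroup law extends it to all $t$.

Now suppose that a compensator of uniformly bounded variation exists. Then (Q) holds, so (a) applies and $v(0,T)<\infty$. The function $v(s,t)$ is additive, nonnegative, and depends only on $t-s$. Hence $v(s,t)=\lambda(t-s)$ for some $\lambda$, and (12) applies.

**(c)** Sufficiency is as in (b). Suppose that $A$ is a compensator but $f\notin\operatorname{dom}L$. We construct a path along which $A$ has infinite variation.

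*Step 1: dependence on the current state.* Under $P_z$, the law of $\eta(s+\cdot)$ depends only on $\omega(s)$. By (5), $K^z_{s+a}$ is the weak limit of
$$
\sum_{i<N}(S(a/N)f-f)\big(\eta(s+ia/N)\big).
$$
So, for $h\le T-s$, the joint law of $(\eta(s+a),K^z_{s+a})_{0\le a\le h}$ depends only on $\omega(s)$ and $h$.

*Step 2: short segments with a large rate of variation.* Fix $n$. By (4) and (12), there is $z$ for which $d|K^z|\le4^ndt$ fails with positive probability.

Paths are uniformly continuous on $[0,T]$, and there are only countably many dyadic intervals. Hence there are dyadic times $s<r<t$, with $h_n:=t-r\le4^{-n}$, such that
$$
P_z\big(k_{r,t}>4^nh_n,\ \operatorname{diam}\eta([r,t])\le2^{-n}\big)>0 .
$$
By (P2), the same event has positive probability under some $P_{r,\eta}$. Put $y_n=\eta(r)$.

Step 1 and (9) now give the following property. Every history that ends at $y_n$, at a time at most $T-h_n$, has a continuation of duration $h_n$ and diameter at most $2^{-n}$ along which $A$ has variation greater than $4^nh_n$.

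*Step 3: concatenation.* By compactness, pass to a subsequence along which $y_n\to y$. By local path-connectedness, after discarding finitely many terms, successive points of the subsequence can be joined by paths whose diameters tend to $0$.

At stage $n$, follow a continuation from Step 2 and then retrace it to $y_n$. Do this $\lceil4^{-n}/h_n\rceil$ times, choosing the continuation afresh each time. Then move to the next point of the subsequence in time $4^{-n}$.

Stage $n$ lasts at most $5\cdot4^{-n}$ and contributes variation at least $1$. If we start with $n$ large, all stages are completed before time $T$. The path converges to $y$, so it extends continuously as a constant. Along this path $|A|_T=\infty$, a contradiction. ∎

## 8. Examples

In this section $\mathbb E$ is the expectation operator of Brownian motion.

**Example 10 (the condition in Corollary 3 is not automatic).** In $\mathbb R^3$, the function $f(x)=1\wedge|x|^{-1}$ is bounded, Lipschitz and superharmonic. So $V(t,\omega)=f(\omega(t))$ satisfies the hypotheses of Corollary 3.

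However, $\Delta f$ is a nonzero singular measure, so $f\notin\operatorname{dom}L$. By Theorem 5(b), no clock $C$ makes $V+C$ a bounded $\mathbb E$-martingale.

**Example 11 (equal laws, different answers).** In dimension one, put $\bar\omega(t)=\max_{[0,t]}\omega$ and
$$
V_1(t,\omega)=\tanh(\bar\omega(t)-\omega(t)),\qquad V_2(t,\omega)=\tanh|\omega(t)| .
$$
By Lévy's theorem, these processes have the same law under Wiener measure started at $0$. Both satisfy (Q), by the Itô–Tanaka formula.

The process $V_1$ has the compensator
$$
\bar\omega(t)-\omega(0)+\tfrac12\int_0^t\tanh''(\bar\omega(r)-\omega(r))\,dr .
$$
Its singular part is almost surely nonzero. So, by (9), $V_1$ is covered by Theorem 1 but not by [DKK, Theorem 4.10].

The process $V_2$ has no compensator. To see this, let $\ell_{s,t}$ be the local time at $0$ accumulated on $[s,t]$. Tanaka's formula gives $|K^z|_t\ge\ell_{s,t}$. Suppose $A$ is a compensator. By Brownian scaling and (9), there are $a,a'>0$ with the following property. Every history ending at $0$, at a time at most $T-h$, has a continuation of duration $h$, bounded by $a'\sqrt h$, along which $A$ has variation at least $a\sqrt h$.

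Use successively $h_n=T/(4n^2)$, returning linearly to $0$ in time $h_n$ after each segment. The total duration is less than $T$, and the path extends continuously by $0$. Along it, the variation of $A$ is at least $a\sum_n\sqrt{h_n}=\infty$.

The obstruction for $V_2$ remains even if the pathwise requirements on $A$ are dropped. Its classical compensator is local time plus a bounded Lebesgue integral, so this follows from the next result.

**Proposition 12.** *For one-dimensional Brownian motion, no process $A$ satisfies $A(T)-A(s)=\ell_{s,T}$, $P_z$-a.s., for every $z=(s,\omega)$.*

*Proof.* Use the Borel version
$$
\ell_I=\limsup_j\tfrac j2\operatorname{Leb}\{r\in I:|\eta(r)|<1/j\}.
$$
Put $t_j=2^{-j}T$ and $I_n=[t_{2n+1},t_{2n}]$ for $n\ge1$. Let $\mu_n$ be the law of Brownian motion on $I_n$ with a standard normal initial value.

We claim that $\ell_{I_n}$ is not $\mu_n$-essentially bounded on $\{\max_{I_n}|\eta|\le1/n\}$. Divide $I_n$ into $N$ pieces of length $h$. Start a piece anywhere in $[-\sqrt h,\sqrt h]$. With positive probability, it stays in $[-2\sqrt h,2\sqrt h]$, ends in $[-\sqrt h,\sqrt h]$, and accumulates local time at least $a\sqrt h$. Here $a>0$ is an absolute constant, by scaling and the strong Markov property at the first zero. The total local time is then at least $a\sqrt{N|I_n|}$. Letting $N\to\infty$ proves the claim.

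Choose $n$ bounded ranges of values, more than $2n$ apart, each attained by $\ell_{I_n}$ with positive probability on that event. Let $\nu_n\ll\mu_n$ be the equal mixture of the corresponding conditional laws. Under $\nu_n$, the path is bounded by $1/n$, and $\ell_{I_n}$ lies in any given interval of length $2n$ with probability at most $1/n$.

Take independent segments $\xi_n$ with laws $\nu_n$. Join them by conditionally independent Brownian bridges, continue as Brownian motion after $t_2$, and put $\eta=0$ on $(-\infty,0]$. By the Borel–Cantelli lemma, the resulting path is continuous at $0$. Call its law $Q$.

Under $P_{t_{2n+2},\eta}$, the segments on $I_n,\dots,I_1$ have a joint law equivalent to $\mu_n\otimes\dots\otimes\mu_1$, and they are joined by Brownian bridges. Hence $Q(\,\cdot\mid\mathcal F_{t_{2n+2}})(\eta)\ll P_{t_{2n+2},\eta}$. If $A$ existed, then for $n\ge2$ we would have, $Q$-a.s.,
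$$
A(T)=\big(A(t_{2n+2})+\ell_{t_{2n-1},T}\big)+\ell_{I_n}+\varepsilon_n .
$$
Here $\varepsilon_n$ is the local time of the two bridges adjacent to $I_n$.

The term in parentheses is independent of $\xi_n$. A bridge of duration $h$, with any endpoints, has expected local time at most
$$
\int_0^h\big(2\pi r(h-r)/h\big)^{-1/2}dr=\sqrt{\pi h/2}.
$$
Thus $\varepsilon_n\to0$ in probability, and
$$
Q(|A(T)|\le n-1)\le\tfrac1n+Q(\varepsilon_n>1)\longrightarrow0 .
$$
This is impossible, since $A(T)$ is real-valued. ∎

## References

[AF] H. Airault, H. Föllmer, *Relative densities of semimartingales*, Invent. Math. 27 (1974).

[BC] L. Beznea, I. Cîmpean, *Quasimartingales associated to Markov processes*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1702.06282.

[BR] A. Barrasso, F. Russo, *Path-dependent martingale problems and additive functionals*, arXiv:1804.09417.

[BS] D. P. Bertsekas, S. E. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.

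[CJPS] E. Çinlar, J. Jacod, P. Protter, M. J. Sharpe, *Semimartingales and Markov processes*, Z. Wahrsch. Verw. Gebiete 54 (1980).

[DKK] R. Denk, M. Kunze, M. Kupper, *Martingales and path-dependent PDEs via evolutionary semigroups*, arXiv:2507.01845.

[DM1] C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.

[DM2] C. Dellacherie, P.-A. Meyer, *Probabilities and Potential C*, North-Holland, 1988, Chapters X–XI.

[DS] L. E. Dubins, L. J. Savage, *How to Gamble If You Must*, McGraw-Hill, 1965.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[NN] A. Neufeld, M. Nutz, *Measurability of semimartingale characteristics with respect to the probability law*, Stochastic Process. Appl. 124 (2014); arXiv:1312.1624.

[PRS] D. Possamaï, M. Rodrigues, A. Saplaouras, *Aggregation of value processes for semi-martingale BSDEs with jumps*, arXiv:2609.25126.

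[R] K. M. Rao, *Quasi-martingales*, Math. Scand. 24 (1969).
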